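\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{\textbf{Krylov's State Complexity and Information Geometry in Any Dimension:\\ Optimality of Geodesic Evolutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least time-averaged Krylov state complexity with which a stationary Hamiltonian can connect two given quantum states. If their Fubini-Study angle is $\theta$, the minimum is $1/2-\sin(2\theta)/(4\theta)$, whatever the dimension, the spectrum, or the duration. For $0<\theta<\pi/2$, only the geodesic evolution attains it. This ordering had previously been observed for a pair of qubit evolutions. It follows from a stronger fact: the time-averaged state of the geodesic majorizes that of every stationary evolution with the same endpoints. The geodesic therefore also minimizes a family of basis-independent Fubini-Study volumes. We further obtain an instantaneous bound with a sharp spectral threshold, a penalty for geodesic inefficiency, and extensions to mixed states. Finally, we show that stationarity is essential.
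\end{abstract}

\maketitle

\section{Introduction}

The complexity of a quantum evolution can be measured by the \emph{length} of its path, by the \emph{spread} of its wavefunction, or by the \emph{volume} it occupies. For length, the optimal way to connect two states is known: it is the Fubini-Study geodesic, which saturates the Mandelstam-Tamm bound \cite{mt,aa}. This paper solves the corresponding problem for spread and for volume.

Spread is quantified by Krylov's state complexity, introduced in Ref.~\cite{bala} after its operator counterpart \cite{parker}. Its geometry was studied in Ref.~\cite{caputa}, and its growth rate was bounded from above in Ref.~\cite{hornedal}. In Ref.~\cite{craps}, its long-time average was related to Nielsen complexity. In Ref.~\cite{rolph}, it was shown not to be a distance between states, although for a qubit its square root can be read as one \cite{nath}. More recently, it was shown in Ref.~\cite{cindrak} that other bases can give a smaller spread than the Krylov basis at finite times.

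The work closest to ours is that of Cafaro, Clements, and Anuboyina \cite{cca}. They expressed the Krylov complexity of a qubit through Bloch vectors and compared it with an information-geometric (IG) complexity built from volumes. Among their main conclusions is that stationary geodesic evolutions typically have a lower time-averaged Krylov complexity. The evidence is one pair of evolutions from $\ket{0}$ to $\ket{+}$, with values near $0.18$ and $0.20$. Higher dimensions and mixed states are listed there as open directions. The follow-up in Ref.~\cite{cs} treats the invariance properties of the IG complexity, again for qubits.

A general comparison is not a consequence of the usual speed limits. These bound the survival probability from below, whereas a lower bound on complexity calls for an upper bound on it. Revivals rule out a comparison at each instant. (How large a survival amplitude can be when it must vanish at a prescribed time was studied by Luo and Zhang \cite{luo}.) Bounds on finite-time averages from equilibration theory \cite{short,malabarba} require spectral information, which we do not assume. We therefore ask:

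\begin{enumerate}
\item[{[i]}] Does the geodesic minimize the time-averaged Krylov complexity among all stationary evolutions with given endpoints, in every dimension?
\item[{[ii]}] Is there one principle that controls both spread and volume?
\item[{[iii]}] When does the comparison hold at each instant, and how much does a loss of geodesic efficiency cost?
\item[{[iv]}] What survives for mixed states and for nonstationary Hamiltonians?
\end{enumerate}

The paper is organized as follows. Sections II and III define the geometric quantities and the complexity measures. Section IV proves the main bounds. Section V applies them to volumes, efficiency, and mixed states, and Section VI treats driven evolutions. Section VII collects the conclusions. Auxiliary calculations appear in the appendices.

\section{Efficiency and curvature in stationary dynamics}

In this section, we fix the class of evolutions and recall their geometric descriptors.

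\subsection{Stationary evolutions}

Let H be a time-independent self-adjoint operator on a Hilbert space of finite or infinite dimension. It carries the unit vector $\ket{A}$ to $\ket{B}$ in a time $T$. We choose units with $\hslash=T=1$, so that $\ket{\psi(t)}=e^{-i\mathrm{H}t}\ket{A}$ with $0\leq t\leq1$. Time averages over this interval are denoted by $\avg{\cdot}$. If $\mu$ is the energy distribution of $\ket{A}$, the survival amplitude and the angle between the endpoints are given by
\begin{equation}
\phi(t)=\langle A|\psi(t)\rangle=\int e^{-iut}\,d\mu(u),\qquad
\cos\theta=|\langle A|B\rangle|=|\phi(1)|,\qquad 0\leq\theta\leq\frac{\pi}{2}.
\end{equation}
All our lower bounds are trivial at $\theta=0$, and statements about equality assume $\theta>0$. We write $W$ for the diameter of the support of $\mu$. In ordinary units, $W=(E_{\max}-E_{\min})T/\hslash$ over the occupied levels, and it may be infinite.

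\subsection{Efficiency and curvature}

The Fubini-Study length of the path is $s=\Delta E$, the standard deviation of $\mu$. The geodesic efficiency is $\eta=\theta/s\leq1$ \cite{aa}. (The lengths in Ref.~\cite{cca} are twice ours.) With $m_j$ the central moments of $\mu$, the curvature and torsion coefficients are \cite{alsing}
\begin{equation}
\kappa^2=\frac{m_4-m_2^2}{m_2^2},\qquad \tau^2=\kappa^2-\frac{m_3^2}{m_2^3}.
\end{equation}
We call the evolution \emph{geodesic} if $\mu$ consists of two levels of weight $1/2$ separated by $2\theta$. Up to a phase, the state is then $\cos(\theta t)\ket{A}+\sin(\theta t)\ket{A^{\perp}}$, with $\ket{A^{\perp}}$ a unit vector orthogonal to $\ket{A}$, and $\eta=1$. Any two states can be joined in this way by taking $\mathrm{H}=\theta J$, where
\begin{equation}
J=i\ket{A^{\perp}}\bra{A}-i\ket{A}\bra{A^{\perp}}.\label{J}
\end{equation}

\section{Complexity measures}

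In this section, we introduce the measures of spread and volume to be compared.

\subsection{Krylov's state complexity}

Orthonormalizing $\ket{A},\mathrm{H}\ket{A},\mathrm{H}^2\ket{A},\dots$ gives the Krylov basis $\{\ket{K_n}\}$. With $p_n(t)=|\langle K_n|\psi(t)\rangle|^2$, Krylov's state complexity is \cite{bala}
\begin{equation}
\K(t)=\sum_n n\,p_n(t)=1-|\phi(t)|^2+R(t),\qquad R(t)=\sum_{n\geq2}(n-1)p_n(t)\geq0.\label{K}
\end{equation}
In infinite dimension, whenever we speak of $\K$ we assume that this basis exists and spans the trajectory. The value $\K=\infty$ is allowed. For the geodesic, $\K(t)=\sin^2(\theta t)$, whose average is
\begin{equation}
k(\theta)=\frac12-\frac{\sin2\theta}{4\theta}.\label{k}
\end{equation}
This function increases on $[0,\pi/2]$. Rescaling H and $T$ inversely leaves $\avg{\K}$ unchanged, so no energy constraint is needed when comparing evolutions.

\subsection{Information-geometric volume}

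The IG complexity C of Ref.~\cite{cca} uses rectangles in the spherical angles of the Bloch sphere. It is unchanged when a rectangle is carried over to new coordinates \cite{cs}, but the rectangle itself singles out a polar axis. If it is rebuilt in the energy eigenbasis, the polar angle is constant and the azimuth is linear in $t$. The stationary nongeodesic example of Ref.~\cite{cca} then has $\mathrm{C}=1/2$ instead of $0.74$.

We use instead a volume that needs no axis. Consider the time-averaged state
\begin{equation}
\bar\rho=\int_0^1\ket{\psi(t)}\bra{\psi(t)}dt.
\end{equation}
In finite dimension $d$, the manifold $\mathbb{C}P^{d-1}$ has Fubini-Study volume $\Omega_d=\pi^{d-1}/(d-1)!$. The Husimi function $q(v)=d\bra{v}\bar\rho\ket{v}/\Omega_d$ is a probability density on it. It describes the trajectory blurred by the overlaps between quantum states. For $\alpha>0$, we define the \emph{occupied volumes}
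\begin{equation}
V_\alpha=\left(\int q^{\alpha}\,dV_{\mathrm{FS}}\right)^{1/(1-\alpha)},\qquad
V_1=\exp\left(-\int q\ln q\,dV_{\mathrm{FS}}\right).\label{V}
\end{equation}
These are exponentials of the standard R\'enyi-Wehrl entropies \cite{mintert}. For a density that is uniform on a region, each $V_\alpha$ equals the volume of that region.

For the geodesic, $\bar\rho_{\mathrm{geo}}$ is diagonal in the basis formed by the midpoint of the path and the tangent there. Its nonzero eigenvalues are $g(\theta)$ and $1-g(\theta)$, where
\begin{equation}
g(\theta)=\int_{-1/2}^{1/2}\cos^2(\theta t)\,dt=\frac12+\frac{\sin\theta}{2\theta}.\label{g}
\end{equation}

\section{Optimality of geodesic evolutions}

In this section, we first compare an evolution with the geodesic at each instant, assuming a narrow spectrum. We then remove this assumption for the time-averaged state, and deduce the bound on $\avg{\K}$.

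We write $\sinc x=\sin(x)/x$ and use two facts from Appendix A. The first is that, for $0\leq t\leq1$ and $0\leq x\leq\pi$,
\begin{equation}
1-\cos(tx)=\sum_{n\geq1}c_n(t)\sin^{2n}\frac{x}{2},\qquad
c_n(t)=\frac{4^n t^2}{(2n)!}\prod_{j=1}^{n-1}(j^2-t^2)\geq0.\label{series}
\end{equation}
The second is that
\begin{equation}
|\sinc x|<0.224\quad\text{for }|x|\geq\pi.\label{lobe}
\end{equation}

\subsection{Instantaneous complexity}

\textbf{Result 1.} \emph{If $W\leq2\pi$, then for all $0\leq t\leq1$,}
\begin{equation}
|\phi(t)|\leq\cos(\theta t),\qquad\text{\emph{and hence}}\qquad \K(t)\geq\sin^2(\theta t).\label{R1}
\end{equation}
\emph{The threshold $2\pi$ cannot be increased.}

\emph{Proof.} Shift the energy so that $\mu$ is supported in $[0,2\pi]$, and let $\E$ denote expectation under $\mu$. The cases $t=0,1$ are clear, so fix $0<t<1$. Choose $\beta\in[0,2\pi)$ with $|\phi(t)|=\E\cos(tu-\beta)$.

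Let $\Vert a\Vert\in[0,\pi]$ be the distance from $a$ to $2\pi\mathbb{Z}$. The function $\Pi(b)=\min(b/t,2\pi)$ on $[0,2\pi]$ has Lipschitz constant $1/t$ and fixes both endpoints. It therefore defines a map of the circle that stretches distances by at most $1/t$. Moreover, $\Pi(tu)=u$ for $u\in[0,2\pi]$. Setting $u_\ast=\Pi(\beta)$ and $x=\Vert u-u_\ast\Vert$, we obtain $tx\leq\Vert tu-\beta\Vert\leq\pi$. Thus
\begin{equation}
|\phi(t)|\leq\E\cos(tx).
\end{equation}
On the other hand, $\E\cos x=\operatorname{Re}[e^{iu_\ast}\phi(1)]\leq\cos\theta$. With $Y=\sin^2(x/2)$ and $z=\sin^2(\theta/2)$, this reads $\E Y\geq z$. Jensen's inequality gives $\E Y^n\geq z^n$ for every $n\geq1$. By Eq.~(\ref{series}),
\begin{equation}
\cos(\theta t)-|\phi(t)|\geq\sum_{n\geq1}c_n(t)\left(\E Y^n-z^n\right)\geq0.\label{gap}
\end{equation}
The bound on $\K(t)$ follows from Eq.~(\ref{K}).

For sharpness, take two equally weighted levels with a gap $W\in(2\pi,4\pi)$. Then $\theta>0$, but $|\phi(t)|=1$ and $\K(t)=0$ at $t=2\pi/W<1$. \hfill$\square$

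In Ref.~\cite{cca}, the qubit geodesic has the \emph{larger} instantaneous complexity when evolutions are compared at equal elapsed time. Result 1 shows that, for $W\leq2\pi$, the order is reversed when they are compared at equal fractions of their duration.

\subsection{The time-averaged state}

We now allow an arbitrary spectrum. The key observation is that the energies which contribute strongly to the largest eigenvalue of $\bar\rho$ always lie in one window of width $2\pi$. Inside it, Result 1 applies. The remaining energies are handled by a tangent-line estimate, a device familiar from quantum speed limits \cite{ml}.

\medskip
\textbf{Result 2.} \emph{Every stationary evolution satisfies}
\begin{equation}
\lambda_{\max}(\bar\rho)\leq g(\theta)=\frac12+\frac{\sin\theta}{2\theta},\label{R2}
\end{equation}
\emph{with equality if and only if it is geodesic. In particular, $\bar\rho_{\mathrm{geo}}$ majorizes $\bar\rho$.}

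\emph{Proof.} Define the Hilbert-Schmidt operator $Xf=\int_0^1f(t)\ket{\psi(t)}dt$ on $L^2[0,1]$. Since $XX^{\dagger}=\bar\rho$, there is a unit vector $f$ with
\begin{equation}
\lambda_{\max}(\bar\rho)=\Vert Xf\Vert^2=\int G(u)\,d\mu(u),\qquad
G(u)=\left|\int_0^1f(t)e^{-iut}dt\right|^2.\label{var}
\end{equation}
We keep this $f$ fixed and proceed in five steps.

\emph{Narrow distributions.} Let $\nu$ be a probability measure whose support has diameter at most $2\pi$. Let $\phi_\nu$ be its survival amplitude, and set $\cos\theta_1=|\phi_\nu(1)|$. Result 1 gives
\begin{equation}
\int G\,d\nu=\int_0^1\!\!\int_0^1\overline{f(t')}f(t)\,\phi_\nu(t-t')\,dt\,dt'
\leq\int_0^1\!\!\int_0^1|f(t')||f(t)|\cos[\theta_1(t-t')]\,dt\,dt'\leq g(\theta_1).\label{narrow}
\end{equation}
For the last inequality, note that the kernel equals $\xi(t)\xi(t')+\zeta(t)\zeta(t')$, where $\xi(t)=\cos[\theta_1(t-\frac12)]$ and $\zeta(t)=\sin[\theta_1(t-\frac12)]$. These functions are orthogonal, with squared norms $g(\theta_1)$ and $1-g(\theta_1)<g(\theta_1)$.

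\emph{Localization.} The functions $e_u(t)=e^{iut}$ are unit vectors in $L^2[0,1]$, and $G(u)=|\langle e_u|f\rangle|^2$. The sum of the projectors onto $e_u$ and $e_v$ has norm $1+|\langle e_u|e_v\rangle|$. By Eq.~(\ref{lobe}),
\begin{equation}
G(u)+G(v)\leq1+\left|\sinc\frac{u-v}{2}\right|<1.224\qquad\text{if }|u-v|\geq2\pi.
\end{equation}
Hence the set $S=\{u:G(u)>0.612\}$ has diameter at most $2\pi$.

\emph{Tangent line.} Put $\gamma(y)=g(\arccos y)$. Integrating Eq.~(\ref{series}) over $t$ gives
\begin{equation}
\gamma(y)=1-\frac12\sum_{n\geq1}\avg{c_n}\left(\frac{1-y}{2}\right)^n.\label{gamma}
\end{equation}
Thus $\gamma$ is smooth, increasing, and concave on $(-1,1]$. Let $L$ be its tangent line at $y_0=\cos\theta$. Then $L$ is increasing and $L\geq\gamma$. The value $L(-1)=\gamma(y_0)-(1+y_0)\gamma'(y_0)$ has derivative $-(1+y_0)\gamma''(y_0)\geq0$ with respect to $y_0$. Since $y_0\geq0$,
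\begin{equation}
L(-1)\geq\gamma(0)-\gamma'(0)=\frac12+\frac1\pi-\frac{2}{\pi^2}>0.615.\label{margin}
\end{equation}

\emph{General distributions.} Let $w=\mu(S)$. If $w=0$, Eq.~(\ref{var}) is at most $0.612$, which is less than $g(\theta)$. Otherwise, let $\nu$ be $\mu$ conditioned on $S$, and set $y_1=|\phi_\nu(1)|$. The triangle inequality gives $y_0\geq wy_1-(1-w)$. Combining the previous three steps, we find
\begin{align}
\lambda_{\max}(\bar\rho)&\leq w\,\gamma(y_1)+0.612\,(1-w)\nonumber\\
&\leq w\,L(y_1)+(1-w)L(-1)-0.003\,(1-w)\nonumber\\
&=L\big(wy_1-(1-w)\big)-0.003\,(1-w)\nonumber\\
&\leq g(\theta)-0.003\,(1-w).\label{chain}
\end{align}
This proves Eq.~(\ref{R2}). Majorization follows because the two largest eigenvalues of $\bar\rho_{\mathrm{geo}}$ already sum to one.

\emph{Equality.} The geodesic attains the bound by Eq.~(\ref{g}). Conversely, equality in Eq.~(\ref{chain}) forces $w=1$. Then $W\leq2\pi$, and both inequalities in Eq.~(\ref{narrow}) are equalities for $\nu=\mu$. The second makes $|f|$ proportional to the strictly positive function $\xi$. The first then gives $|\phi(t)|=\cos(\theta t)$ on $[0,1]$, by continuity.

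Since $\mu$ has compact support, $|\phi(t)|^2$ is analytic, so it equals $\cos^2(\theta t)$ for all real $t$. This function is the Fourier transform of the law of $u-u'$, where $u$ and $u'$ are drawn independently from $\mu$. Hence $u-u'$ takes the values $0$ and $\pm2\theta$ with probabilities $1/2$, $1/4$, and $1/4$. The support of $\mu$ must then consist of two points at distance $2\theta$, whose weights have product $1/4$. The evolution is geodesic. \hfill$\square$

\subsection{Time-averaged complexity}

\textbf{Result 3.} \emph{Every stationary evolution, in any dimension, satisfies}
\begin{equation}
\avg{\K}\geq1-\avg{|\phi|^2}\geq k(\theta)=\frac12-\frac{\sin2\theta}{4\theta}.\label{R3}
\end{equation}
\emph{For $0<\theta<\pi/2$, one has $\avg{\K}=k(\theta)$ if and only if the evolution is geodesic. For $\theta=\pi/2$, equality holds if and only if $\mu$ consists of two equally weighted levels whose gap is an odd multiple of $\pi$.}

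\emph{Proof.} Rephase $\ket{B}$ so that $\langle A|B\rangle=\cos\theta$, and introduce the orthonormal vectors
\begin{equation}
\ket{P}=\frac{\ket{A}+\ket{B}}{2\cos(\theta/2)},\qquad
\ket{M}=\frac{\ket{B}-\ket{A}}{2\sin(\theta/2)}.
\end{equation}
Let $p=\bra{P}\bar\rho\ket{P}$. Let $\ell=1-p-\bra{M}\bar\rho\ket{M}\geq0$ be the mean probability of finding the system outside the plane of the endpoints.

Stationarity gives $|\langle B|\psi(t)\rangle|=|\phi(1-t)|$. Therefore $\bra{A}\bar\rho\ket{A}$ and $\bra{B}\bar\rho\ket{B}$ both equal $\avg{|\phi|^2}$. When these two expressions are averaged, the cross terms between $\ket{P}$ and $\ket{M}$ cancel:
\begin{equation}
\avg{|\phi|^2}=p\cos^2\frac\theta2+(1-p-\ell)\sin^2\frac\theta2
=p\cos\theta+(1-\ell)\sin^2\frac\theta2.
\end{equation}
Since $k(\theta)=\cos^2(\theta/2)-g(\theta)\cos\theta$, Eq.~(\ref{K}) becomes the exact identity
\begin{equation}
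\avg{\K}-k(\theta)=\left[g(\theta)-p\right]\cos\theta+\ell\sin^2\frac\theta2+\avg{R}.\label{identity}
\end{equation}
By Result 2, $p\leq\lambda_{\max}(\bar\rho)\leq g(\theta)$. All three terms are thus nonnegative, and the first two sum to $1-\avg{|\phi|^2}-k(\theta)$. This proves Eq.~(\ref{R3}).

If $\theta<\pi/2$, equality forces $p=g(\theta)$, so the evolution is geodesic by Result 2. The converse is Eq.~(\ref{k}).

If $\theta=\pi/2$, equality forces $\ell=0$, so the trajectory lies in a two-dimensional subspace. Then $\mu$ has at most two support points. Indeed, three points would make $\ket{\psi(0)}$, $\ket{\psi(\epsilon)}$, and $\ket{\psi(2\epsilon)}$ independent for small $\epsilon$, by a Vandermonde determinant. The condition $\phi(1)=0$ now requires equal weights and a gap $(2j+1)\pi$. Conversely, such an evolution has $\K(t)=\sin^2[(2j+1)\pi t/2]$, with average $1/2$. \hfill$\square$

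\medskip
We add three remarks. First, the trivial estimate $p\leq1$ in Eq.~(\ref{identity}) gives only $\avg{\K}\geq\sin^2(\theta/2)$. This is strictly weaker for $0<\theta<\pi/2$, and behaves as $\theta^2/4$ rather than $\theta^2/3$ at small angles.

Second, Eq.~(\ref{identity}) controls near-minimizers. If $\avg{\K}\leq k(\theta)+\varepsilon$, then $\ell\leq\varepsilon/\sin^2(\theta/2)$ and $\avg{R}\leq\varepsilon$, with no dependence on the dimension.

Third, the proof of Eq.~(\ref{R3}) uses only $\ket{K_0}=\ket{A}$. It therefore also covers the alternative bases of Ref.~\cite{cindrak}. For a completely arbitrary ordered basis $\{\ket{B_n}\}$, the mean spread is at least $1-\bra{B_0}\bar\rho\ket{B_0}\geq1-g(\theta)$. The geodesic attains this value with $\ket{B_0}=\ket{P}$ and $\ket{B_1}=\ket{M}$. It thus remains optimal when the basis is optimized as well.

\section{Spread, volume, and length in stationary scenarios}

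In this section, we draw the consequences for occupied volumes, quantify the cost of nongeodesic motion, and pass to mixed states.

\subsection{Geodesic motion}

\textbf{Result 4.} \emph{In finite dimension $d$, the geodesic minimizes $V_\alpha$ for every $\alpha>0$ among all stationary evolutions with the same endpoints. Every minimizer is geodesic. In particular,}
\begin{equation}
V_2=\frac{(d+1)\,\Omega_d}{d\,(1+\operatorname{tr}\bar\rho^{\,2})}\geq\frac{2(d+1)\,\Omega_d}{d\,(3+\sinc^2\theta)}.\label{R4}
\end{equation}

\emph{Proof.} A density matrix majorized by $\bar\rho_{\mathrm{geo}}$ is a convex combination of unitary conjugates of $\bar\rho_{\mathrm{geo}}$ \cite{nc}. By Result 2, we can thus write
\begin{equation}
q(v)=\sum_jr_j\,q_{\mathrm{geo}}(U_j^{\dagger}v),\qquad r_j>0,\qquad \sum_jr_j=1.
\end{equation}
Unitary maps preserve $dV_{\mathrm{FS}}$. Jensen's inequality therefore gives $\int\Phi(q)\,dV_{\mathrm{FS}}\leq\int\Phi(q_{\mathrm{geo}})\,dV_{\mathrm{FS}}$ for every convex $\Phi$. Taking $\Phi(x)=x^\alpha$ for $\alpha>1$, $x\ln x$ for $\alpha=1$, and $-x^\alpha$ for $\alpha<1$ proves minimality.

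These functions are strictly convex, so equality forces all the conjugates to coincide. Then $\lambda_{\max}(\bar\rho)=g(\theta)$, and the evolution is geodesic. Finally, Eq.~(\ref{R4}) follows from the uniform average $(1+\operatorname{tr}\bar\rho^{\,2})/[d(d+1)]$ of $\bra{v}\bar\rho\ket{v}^2$, together with $\operatorname{tr}\bar\rho_{\mathrm{geo}}^{\,2}=(1+\sinc^2\theta)/2$. \hfill$\square$

\subsection{Nongeodesic motion}

A qubit with a large gap has an arbitrarily long path and yet $\avg{\K}\leq1$. A penalty proportional to the excess squared length therefore needs a spectral restriction.

\medskip
\textbf{Result 5.} \emph{If $W\leq\pi$, then}
\begin{equation}
\avg{\K}\geq k(\theta)+\frac{16}{9\pi^3}\left(s^2-\theta^2\right)
=k(\theta)+\frac{16\,\theta^2}{9\pi^3}\left(\frac{1}{\eta^2}-1\right).\label{R5}
\end{equation}

\emph{Proof.} Shift $\mu$ into $[0,\pi]$ and fix $0<t<1$. The number $\E e^{iut}$ lies in the convex sector $0\leq\arg\leq\pi t$. In the proof of Result 1 we may therefore take $\beta=tu_\ast$ with $u_\ast\in[0,\pi]$. Then $x=|u-u_\ast|$, and so $\E x^2\geq s^2$.

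Put $c_n^0=4^n[(n-1)!]^2/(2n)!$. Dividing Eq.~(\ref{series}) by $t^2$ and letting $t\to0$ gives $\sum_nc_n^0\sin^{2n}(x/2)=x^2/2$, by monotone convergence. Euler's product for the sine gives
\begin{equation}
c_n(t)=c_n^0\,t^2\prod_{j=1}^{n-1}\left(1-\frac{t^2}{j^2}\right)\geq c_n^0\,\frac{t\sin\pi t}{\pi}.
\end{equation}
Each bracket in Eq.~(\ref{gap}) is nonnegative. Hence
\begin{equation}
\cos(\theta t)-|\phi(t)|\geq\frac{t\sin\pi t}{2\pi}\left(\E x^2-\theta^2\right)\geq\frac{t\sin\pi t}{2\pi}\left(s^2-\theta^2\right).
\end{equation}
We also have $\cos(\theta t)\geq\cos(\pi t/2)$ and $|\phi(t)|\geq\E\cos[t(u-\pi/2)]\geq\cos(\pi t/2)$. Multiplying by $\cos(\theta t)+|\phi(t)|$ and using Eq.~(\ref{K}), we arrive at
\begin{equation}
\K(t)\geq\sin^2(\theta t)+\frac{s^2-\theta^2}{\pi}\,t\sin(\pi t)\cos\frac{\pi t}{2}.
\end{equation}
The claim follows from $\int_0^1t\sin(\pi t)\cos(\pi t/2)\,dt=16/(9\pi^2)$. \hfill$\square$

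\medskip
\emph{Curvature.} For a fixed bounded Hamiltonian and short duration, Appendix B gives
\begin{equation}
\avg{\K}-k(\theta)=\left(\frac{\kappa^2}{90}+\frac{\tau^2}{20}\right)s^4+O(s^6),\qquad
s^2-\theta^2=\frac{\kappa^2}{12}s^4+O(s^6).\label{short}
\end{equation}
For a qubit $\tau=0$, so the ratio of these quantities tends to $2/15$ when $\kappa\neq0$. Thus Eq.~(\ref{R5}) has the correct order, and its best constant lies between $16/(9\pi^3)\simeq0.057$ and $2/15\simeq0.133$.

\emph{Illustrative example.} The stationary examples of Ref.~\cite{cca} have $\theta=\pi/4$. Result 3 shows that their geodesic value $1/2-1/\pi\simeq0.182$ cannot be undercut by any stationary Hamiltonian, even one that uses auxiliary levels. Their nongeodesic evolution has $W=2\pi/3$ and $s=2\pi/(3\sqrt6)$. Result 5 then gives $\avg{\K}\geq1/2-1/\pi+5/(243\pi)\simeq0.188$, while the exact value is $1/3-\sqrt3/(4\pi)\simeq0.196$.

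\subsection{Mixed states}

Let $\Theta$ be the Bures angle between two density matrices, $\cos\Theta=\operatorname{tr}\sqrt{\rho_0^{1/2}\rho_1\rho_0^{1/2}}$. We use two standard facts \cite{nc}: $\cos\Theta$ is jointly concave in $(\rho_0,\rho_1)$, and it bounds the modulus of the overlap of any two purifications.

\medskip
\textbf{Result 6.} \emph{(a) If $\rho_t=e^{-i\mathrm{H}t}\rho_0e^{i\mathrm{H}t}$, then $\lambda_{\max}(\avg{\rho_t})\leq g(\Theta)$. (b) If a purification of $\rho_0$ evolves into a purification of $\rho_1$ under any stationary Hamiltonian of system and environment, then its Krylov complexity satisfies $\avg{\K}\geq k(\Theta)$.}

\emph{Proof.} For (a), write $\rho_0=\sum_iw_i\ket{A_i}\bra{A_i}$, and let $\theta_i$ be the endpoint angle of the evolution of $\ket{A_i}$. Joint concavity gives $\sum_iw_i\cos\theta_i\leq\cos\Theta$. Result 2 and the concavity and monotonicity of $\gamma$ then yield
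\begin{equation}
\lambda_{\max}(\avg{\rho_t})\leq\sum_iw_i\,\gamma(\cos\theta_i)\leq\gamma\Big(\sum_iw_i\cos\theta_i\Big)\leq g(\Theta).
\end{equation}
For (b), the purifications are separated by an angle $\theta\geq\Theta$. Result 3 gives $\avg{\K}\geq k(\theta)\geq k(\Theta)$. \hfill$\square$

Both bounds are optimal as functions of $\Theta$, since pure geodesics attain them.

\section{Spread and length in nonstationary scenarios}

In this section, we show that the ordering breaks down under driving. Following Ref.~\cite{cca}, for a time-dependent Hamiltonian we take $\K(t)=1-|\langle A|\psi(t)\rangle|^2$. To exclude the trivial strategy of waiting at $\ket{A}$, we require a constant speed $\Delta E(t)=s$.

\medskip
\textbf{Result 7.} \emph{Among constant-speed evolutions with endpoint angle $\theta>0$ and efficiency $\eta=\theta/s$, generated by piecewise continuous Hamiltonians in any finite dimension $d\geq2$,}
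\begin{equation}
\inf\avg{\K}=\eta\,k(\theta).\label{R7}
\end{equation}

\emph{Proof.} The Fubini-Study speed equals $\Delta E(t)$ \cite{aa}. By the triangle inequality, the angle between $\ket{A}$ and $\ket{\psi(t)}$ is at least $\theta-s(1-t)$. Therefore
\begin{equation}
\avg{\K}\geq\int_{1-\eta}^1\sin^2\left[\theta-s(1-t)\right]dt=\eta\,k(\theta).
\end{equation}
To approach this value, take $\mathrm{H}(t)=\pm sJ$, with $J$ as in Eq.~(\ref{J}). Alternate the sign on $2N$ equal subintervals of $[0,1-\eta]$, and use the plus sign afterwards. The speed is always $s$. During the first stage, the state stays within an angle $s/(2N)$ of $\ket{A}$ and returns to it. The second stage follows the geodesic to $\ket{B}$ and contributes $\eta k(\theta)$. Letting $N\to\infty$ completes the proof. \hfill$\square$

Inefficiency thus raises the bound for narrow-spectrum stationary evolutions, but lowers the attainable value for driven ones. Since $\lambda_{\max}(\bar\rho)\geq1-\avg{\K}$, the same construction with small $\eta$ also violates Eq.~(\ref{R2}).

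\section{Final Remarks}

We have shown that, for stationary dynamics, the path of least length also has the least mean spread and the least occupied volume.

\subsection{Summary of results}

\begin{enumerate}
\item[{[i]}] The geodesic minimizes the time-averaged Krylov complexity in every dimension, with no assumption on the spectrum. The minimum is given in Eq.~(\ref{R3}), and all minimizers are identified. This turns the qubit observation of Ref.~\cite{cca} into a sharp theorem.
\item[{[ii]}] One majorization relation, Eq.~(\ref{R2}), controls both the spread and the volumes $V_\alpha$.
\item[{[iii]}] The comparison holds at each instant up to the sharp threshold $W=2\pi$ (Eq.~(\ref{R1})). For $W\leq\pi$, a loss of efficiency has an explicit cost (Eq.~(\ref{R5})).
\item[{[iv]}] The bounds on $\lambda_{\max}$ and $\avg{\K}$ extend to mixed states through the Bures angle. They fail under driving, where the exact infimum of the fidelity-based complexity at constant speed is Eq.~(\ref{R7}).
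\end{enumerate}

\subsection{Limitations and outlook}

The volumes $V_\alpha$ differ from the IG complexity C of Ref.~\cite{cca}, and we claim no optimality result for C. We have not found the best constant in Eq.~(\ref{R5}). The mixed-state bounds need not be attained for a given pair of density matrices. We also leave open whether the time-averaged Uhlmann fidelity obeys the analogue of Eq.~(\ref{R3}), and what form the bounds take for periodic driving observed stroboscopically.

\appendix

\section{Two elementary facts}

In this appendix, we justify Eqs.~(\ref{series}) and (\ref{lobe}).

For $0\leq x<\pi$, the classical identity $\cos(tx)={}_2F_1\left(-t,t;\frac12;\sin^2\frac x2\right)$ holds \cite{dlmf}. Expanding the hypergeometric series and using
\begin{equation}
(-t)_n(t)_n=-t^2\prod_{j=1}^{n-1}(j^2-t^2),\qquad \left(\tfrac12\right)_n n!=\frac{(2n)!}{4^n},
\end{equation}
we obtain Eq.~(\ref{series}). Its terms are nonnegative, so it extends to $x=\pi$ by monotone convergence.

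The function $|\sinc x|$ vanishes at $\pi$ and at infinity. Its maximum on $[\pi,\infty)$ therefore occurs at a point where $\tan x=x$, and there it equals $(1+x^2)^{-1/2}$. At such a point, $\tan x>\pi>\sqrt{5+2\sqrt5}=\tan(2\pi/5)$, which forces $x>7\pi/5$. Since $1+(7\pi/5)^2>20$, the maximum is below $1/\sqrt{20}<0.224$.

\section{Short-time expansion}

In this appendix, we derive Eq.~(\ref{short}). Short-time expansions of $\K(t)$ itself are well known \cite{variations}.

For independent $u$ and $u'$ drawn from $\mu$, we have $|\phi(t)|^2=\E\cos[t(u-u')]$. The relevant moments are $\E(u-u')^2=2s^2$ and $\E(u-u')^4=2m_4+6m_2^2=(8+2\kappa^2)s^4$. Hence
\begin{equation}
1-|\phi(t)|^2=s^2t^2-\frac{4+\kappa^2}{12}s^4t^4+O(s^6).
\end{equation}
Setting $t=1$ and comparing with $\sin^2\theta=\theta^2-\theta^4/3+O(\theta^6)$ gives $\theta^2=s^2-\kappa^2s^4/12+O(s^6)$.

The first two off-diagonal Lanczos coefficients satisfy $b_1^2=m_2=s^2$ and $b_2^2=m_4/m_2-m_2-m_3^2/m_2^2=\tau^2s^2$. Therefore $R(t)=b_1^2b_2^2t^4/4+O(s^6)=\tau^2s^4t^4/4+O(s^6)$. Averaging over $t$, we find
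\begin{equation}
\avg{\K}=\frac{s^2}{3}-\frac{4+\kappa^2}{60}s^4+\frac{\tau^2}{20}s^4+O(s^6),\qquad
k(\theta)=\frac{s^2}{3}-\frac{\kappa^2}{36}s^4-\frac{s^4}{15}+O(s^6).
\end{equation}
Subtracting these expressions gives Eq.~(\ref{short}).

\begin{thebibliography}{99}
\bibitem{mt} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
\bibitem{aa} J. Anandan and Y. Aharonov, Phys. Rev. Lett. \textbf{65}, 1697 (1990).
\bibitem{bala} V. Balasubramanian, P. Caputa, J. M. Magan, and Q. Wu, Phys. Rev. D \textbf{106}, 046007 (2022).
\bibitem{parker} D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi, and E. Altman, Phys. Rev. X \textbf{9}, 041017 (2019).
\bibitem{caputa} P. Caputa, J. M. Magan, and D. Patramanis, \emph{Geometry of Krylov complexity}, arXiv:2109.03824.
\bibitem{hornedal} N. H\"ornedal, N. Carabba, A. S. Matsoukas-Roubeas, and A. del Campo, \emph{Ultimate speed limits to the growth of operator complexity}, arXiv:2202.05006.
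\bibitem{craps} B. Craps, O. Evnin, and G. Pascuzzi, Phys. Rev. Lett. \textbf{132}, 160402 (2024).
\bibitem{rolph} S. E. Aguilar-Gutierrez and A. Rolph, Phys. Rev. D \textbf{109}, L081701 (2024).
\bibitem{nath} S. Seetharaman, C. Singh, and R. Nath, Phys. Rev. D \textbf{111}, 076014 (2025).
\bibitem{cindrak} S. \v{C}indrak and K. L\"udge, \emph{On minimizing Krylov complexity using higher-order generators}, arXiv:2603.07183.
\bibitem{cca} C. Cafaro, E. Clements, and V. V. Anuboyina, \emph{Krylov's state complexity and information geometry in qubit dynamics}, arXiv:2601.18941.
\bibitem{cs} C. Cafaro and J. Schneeloch, \emph{Invariance properties of an information geometry-based complexity measure in qubit dynamics}, arXiv:2612.02111.
\bibitem{luo} S. Luo and Z. Zhang, \emph{An extremal problem for Fourier transforms of probabilities}, C. R. Acad. Sci. Paris, Ser. I \textbf{341}, 293 (2005).
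\bibitem{short} A. J. Short and T. C. Farrelly, \emph{Quantum equilibration in finite time}, arXiv:1110.5759.
\bibitem{malabarba} A. S. L. Malabarba, L. P. Garc\'{\i}a-Pintos, N. Linden, T. C. Farrelly, and A. J. Short, Phys. Rev. E \textbf{90}, 012121 (2014).
\bibitem{alsing} P. M. Alsing and C. Cafaro, \emph{From the classical Frenet-Serret apparatus to the curvature and torsion of quantum-mechanical evolutions. Part I. Stationary Hamiltonians}, arXiv:2311.18458.
\bibitem{mintert} F. Mintert and K. \.{Z}yczkowski, Phys. Rev. A \textbf{69}, 022317 (2004).
\bibitem{ml} N. Margolus and L. B. Levitin, Physica D \textbf{120}, 188 (1998).
\bibitem{nc} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information} (Cambridge University Press, 2000), Chapters 9 and 12.
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Section 15.4.
\bibitem{variations} V. Balasubramanian, P. Caputa, and J. Sim\'on, \emph{Variations on a theme of Krylov}, arXiv:2511.03775.
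\end{thebibliography}

\end{document}
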